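# Sharp Type-II Error Bounds for Ranking-based Two-Sample Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** A natural way to test whether two multivariate samples have the same distribution is to look for a scoring function that ranks one above the other. Clémençon, Limnios and Vayatis bounded the type-II error of a two-stage test of this kind, under smoothness assumptions and with non-sharp constants. We determine the best possible error. For a class of scoring functions whose level sets have VC dimension $V$, we build one permutation test of level $\alpha$ on $N$ observations. Whenever the class contains an optimal ranking, it is at least as powerful as *every* test of level $\exp\{-(\sqrt{\log(1/\alpha)}+C\sqrt{V\log(eN/V)})^2\}$, and the order $V\log(eN/V)$ is optimal. Over the alternatives of Clémençon et al., model bias included, the same test attains the exact minimax error exponent for all score-generating functions at once, with no smoothness assumption. We also find the exact exponent of the two-stage test for small departures from the null. With Wilcoxon scores, it is best to train on two thirds of the data, and the exponent is then one ninth of the optimum.

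## 1. Introduction

Let $\mathbf X_1,\dots,\mathbf X_n$ and $\mathbf Y_1,\dots,\mathbf Y_m$ be independent i.i.d. samples with unknown laws $G$ and $H$ on a Borel set $\mathcal Z\subset\mathbb R^d$, and let $N=n+m$. The *two-sample problem* is to test $\mathcal H_0:G=H$.

Extending Clémençon, Depecker and Vayatis (2009), the paper of Clémençon, Limnios and Vayatis (2023), hereafter CLV, approaches it through *bipartite ranking*. A scoring function is learned on $N'$ observations by maximizing a linear rank statistic over a class $\mathcal S_0$. The associated rank test is then applied to the scores of the other $N''$ observations. Their main result (Theorem 7 therein) concerns alternatives whose optimal ranking performance exceeds the null value by $\varepsilon$ and whose model bias is at most $\delta$. It bounds the type-II error by a quantity of the form $C\exp\{-c\min(N',N'')(\varepsilon-\delta)^2\}$, for a twice continuously differentiable score-generating function $\phi$ and scores with smooth densities. CLV leave open the minimax properties of the test, the choice of the split, and the combination of several functions $\phi$.

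Two lines of work are close to these questions. The first gives finite-sample guarantees up to constants or logarithms. It includes Gerber, Han and Polyanskiy (2023) on classifier tests, Limnios and Clémençon (2024) on ranking-based independence tests, and Maillard and Saumard (2026) and Bun, Desai and Ferreira Pinto (2026) on integral probability metrics. The second, going back to Hoeffding (1965), gives exact error exponents for a *fixed* pair $(H,G)$ as $N\to\infty$. See Zhu et al. (2021) and, for finite alphabets, Harsha, Ravi and Koch (2026). These limits are not uniform over the alternatives of CLV.

We prove finite-sample bounds that are both uniform and sharp in the exponent. Our test maximizes over $\mathcal S_0$ the likelihood ratio statistic for likelihood ratio ordering of Dykstra, Kochar and Robertson (1995). It therefore chooses the rank scores from the data, an idea found in Behnen, Neuhaus and Ruymgaart (1983). We show that not knowing the alternative costs only a change of level (Theorem 4). This yields the minimax error exponent for all $\phi$ simultaneously (Theorem 5 and Corollary 7). We also obtain the exact exponent of the two-stage test itself (Theorem 8).

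For example, take Wilcoxon scores, balanced samples, small $\varepsilon$ and $\gamma=\varepsilon-\delta$. The exponent guaranteed by CLV is at most $N''\gamma^2/256$. The true exponent of their test, optimally split, is $\frac23N\gamma^2$. That of our test is $6N\gamma^2$, and no test does better.

Section 2 sets out the framework, Section 3 describes the test and states the results, and Section 4 concludes. The proofs are in the Appendix.

## 2. Background and Preliminaries

Throughout, $C,c,C_0,C_1$ are positive universal constants, and $C,c$ may change from line to line. Suprema are assumed measurable. A test $\Phi$ takes values in $[0,1]$, and has level $\alpha$ if $\mathbb E\Phi\le\alpha$ whenever $G=H$. We set
$$p=n/N,\quad q=1-p,\quad \nu=Npq,\quad F=pG+qH,\quad \eta=p\,\mathrm dG/\mathrm dF\in[0,1].$$

### 2.1 Bipartite Ranking - Criteria and Alternatives

A *score-generating function* is any nonconstant, nondecreasing, integrable $\phi:(0,1)\to\mathbb R$. Adding a constant changes nothing, so we assume $\int\phi=0$. For bounded $\phi$, let $B=\sup|\phi|$ and $\sigma^2=\int\phi^2$.

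For a scoring function $s:\mathcal Z\to(-\infty,\infty]$, let $F_s$ be the distribution function of $s$ under $F$. Let $\phi_s(z)$ be the mean of $\phi$ over $[F_s(s(z)-),F_s(s(z))]$, which is $\phi(F_s(s(z)))$ in the absence of ties. The ranking performance of $s$ is
$$W_\phi(s)=\int\phi_s\,\mathrm dG=\frac1p\int(\eta-p)\phi_s\,\mathrm dF .$$
Its maximum $W^*_\phi$ is attained at $s=\eta$, and is at most $\varepsilon_{\max}=p^{-1}\int_{1-p}^1\phi$.

**Definition 1 (Alternatives of CLV).** Let $0\le\delta<\varepsilon<\varepsilon_{\max}$ and $\gamma=\varepsilon-\delta$. The set $\mathcal H_1(\varepsilon)$ consists of the pairs $(H,G)$ with $W_\phi^*\ge\varepsilon$, and $\mathcal B(\delta)$ of those with $W^*_\phi-\sup_{\mathcal S_0}W_\phi\le\delta$. We write
$$\bar\beta(\Phi)=\sup_{(H,G)\in\mathcal H_1(\varepsilon)\cap\mathcal B(\delta)}\mathbb E_{H,G}[1-\Phi].$$

**Assumption 1.** The sets $\{s>t\}$, for $s\in\mathcal S_0$ and $t\in[-\infty,\infty]$, have VC dimension at most $V$, where $1\le V\le N$.

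This is our only standing assumption. CLV refer to the VC dimension of subgraphs. For a vector space of functions, both are of the order of its dimension. In general the subgraph dimension cannot replace $V$, see Remark 1.

### 2.2 The Univariate Case - The Power Envelope

**Definition 2 (Profiles).** A *profile* is a nondecreasing $\xi:(0,1)\to[0,1]$ with $\int\xi=p$. It defines a pair $(H_\xi,G_\xi)$ on $(0,1)$ with densities $(1-\xi)/q$ and $\xi/p$. We denote by $\beta^*(\xi,a)$ the infimum of the type-II error at this pair over all tests of level $a$, including those that know $\xi$. We set $\mathcal P(\gamma)=\{\xi:p^{-1}\int\xi\phi\ge\gamma\}$.

The map $\beta^*(\cdot,a)$ is continuous in $L^1$. Given $(H,G)$ and $s$, let $\eta_s$ be the projection of $\eta$ in $L^2(F)$ on the nondecreasing functions of $s$. It takes values in $[0,1]$. Moreover $\int(\eta-\eta_s)f\,\mathrm dF$ is nonpositive if $f$ is an integrable nondecreasing function of $s$, and zero if $f$ is a bounded function of $\eta_s$ (Brunk, 1965).

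The quantile function $\xi_s$ of $\eta_s$ under $F$ is therefore a profile. It encodes the concave majorant of the ROC curve of $s$. The laws of $\eta_s$ under $H$ and $G$ are those of $\xi_s$ under $H_{\xi_s}$ and $G_{\xi_s}$, and
$$W_\phi(s)\le\frac1p\int\eta_s\phi_s\,\mathrm dF=\frac1p\int\xi_s\phi. \tag{2.1}$$

The error exponents are expressed through power means. For $\rho\in(0,1]$, let
$$M_\rho(t)=\Big[p\Big(\frac tp\Big)^\rho+q\Big(\frac{1-t}q\Big)^\rho\Big]^{1/\rho},\qquad M_0(t)=\Big(\frac tp\Big)^p\Big(\frac{1-t}q\Big)^q,$$
and for $\rho\in[0,1]$, let
$$E_\rho(\gamma)=-\log\sup_{\xi\in\mathcal P(\gamma)}\int_0^1M_\rho(\xi(u))\,\mathrm du .$$

## 3. Ranking-based Likelihood Ratio Tests for the Two-Sample Problem

### 3.1 Method

Let $z_1,\dots,z_N$ be the pooled sample, with labels $y_i=1$ for the $\mathbf X$'s and $y_i=0$ for the $\mathbf Y$'s. Put
$$h(t)=\frac{pe^t}{pe^t+q},\qquad\Lambda(t)=\log(pe^{qt}+qe^{-pt}).$$
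For $w:\mathcal Z\to\mathbb R$, with $w_i=w(z_i)$, the log-likelihood ratio of the labels is
$$\ell(w)=\sum_{y_i=1}\log\frac{h(w_i)}p+\sum_{y_i=0}\log\frac{1-h(w_i)}q=\sum_{i=1}^N\{w_i(y_i-p)-\Lambda(w_i)\}.$$
For $b\in(0,\infty]$, define
$$T(b)=\sup\{\ell(\psi\circ s):\ s\in\mathcal S_0,\ \psi\text{ real and nondecreasing},\ |\psi|\le b\}.$$
For a given $s$, the supremum over $\psi$ depends only on the ranks. It is computed by isotonic regression of the labels, followed by clipping.

> **The test $\Phi^*$.**
> 1. Let $b_0=\infty$ and $b_k=\min(1,2^k/\sqrt\nu)$ for $k=1,2,\dots$, stopping when $b_k=1$.
> 2. Let $c_k$ solve $\mathbb E_\pi\min(1,e^{T(b_k)-c_k})=2^{-k-1}\alpha$, where $\mathbb E_\pi$ averages over all permutations of the labels.
> 3. Reject with probability $\Phi^*=\max_k\min(1,e^{T(b_k)-c_k})$.

By exchangeability and a union bound, $\Phi^*$ has level $\alpha\in(0,1)$. It does not use $\phi$, $\varepsilon$, $\delta$ or $V$.

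### 3.2 Theoretical Guarantees - Upper Bounds

The main technical step is to control the thresholds $c_k$. Let $D=V\log(eN/V)$.

**Proposition 3 (Permutation distribution).** For every pooled sample and every $x>0$,
$$\log\mathbb E_\pi e^{T(b)\wedge x}\le C\big(\sqrt{xD_b}+D_b\big),$$
where $D_\infty=D$, and $D_b=V\log(e+\nu b^2/x)$ for $b\le1$.

**Theorem 4 (Oracle inequality).** There is a universal $C$ such that, with
$$\alpha'=\exp\Big\{-\Big(\sqrt{\log(1/\alpha)}+C\sqrt{D}\Big)^2\Big\},$$
we have, for all $n,m\geq1$ and all $(H,G)$,
$$\mathbb E_{H,G}[1-\Phi^*]\le\inf_{s\in\mathcal S_0}\beta^*(\xi_s,\alpha').$$
If $\eta$ is a nondecreasing function of some $s\in\mathcal S_0$, then $\mathbb E_{H,G}\Phi^*\ge\mathbb E_{H,G}\Phi$ for every test $\Phi$ of level $\alpha'$.

**Theorem 5 (Type-II error bounds).** Let $\phi$ be any score-generating function.

(i) For all $\rho\in(0,1]$,
$$\bar\beta(\Phi^*)\le\sup_{\xi\in\mathcal P(\gamma)}\beta^*(\xi,\alpha')\le\exp\{-NE_\rho(\gamma)+\rho^{-1}\log(1/\alpha')\}.$$

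(ii) If $\phi$ is bounded and $v=q\sigma^2+C_1B\gamma$, then
$$\bar\beta(\Phi^*)\le\exp\Bigg\{-\Bigg(\sqrt{\frac{n\gamma^2}{2v}}-\sqrt{\log\frac1\alpha}-C\sqrt{V\log\Big(e+\frac{qB^2}v\Big)}\Bigg)_+^2\Bigg\}.$$

Since $\gamma\le2qB$, part (ii) gives $\bar\beta(\Phi^*)\le\beta$ once $n\gamma^2\ge CqB^2\{V+\log(1/(\alpha\beta))\}$, with no factor $\log N$. It covers the discontinuous scores $u\,\mathbb I\{u\ge u_0\}$ used in the experiments of CLV. Part (i) also covers unbounded scores, such as those of the van der Waerden and logrank tests.

### 3.3 Optimality - Lower Bounds and Exact Exponents

Call $\mathcal S_0$ *diffuse* if one of its elements has a continuous distribution function under some law on $\mathcal Z$.

**Theorem 6 (Lower bounds).**

(i) For every diffuse $\mathcal S_0$ and every test $\Phi$ of level $\alpha$,
$$\bar\beta(\Phi)\ge\sup_{\xi\in\mathcal P(\gamma)}\beta^*(\xi,\alpha).$$

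(ii) Let $\phi$ be bounded, $V\ge C$, $\delta=0$, $\varepsilon\le q\sigma^2/B$ and $n\varepsilon^2\le q\sigma^2V/4$. For some $(\mathcal Z,\mathcal S_0)$ satisfying Assumption 1, every test of level $\alpha$ has $\bar\beta(\Phi)\ge7/8-\alpha$.

(iii) Let $n=m$, $2\le V\le cN$ and $\alpha\le1/2$. For some $(\mathcal Z,\mathcal S_0)$ satisfying Assumption 1, no test of level $\alpha$ satisfies the last assertion of Theorem 4 with $\alpha'=e^{-cD}$.

Part (i) and Theorem 5(i) differ only in the level. Part (ii) shows that a term of order $V$ is needed in Theorem 5(ii). In Theorem 4, the case $G=H$ forces $\alpha'\le\alpha$. With part (iii), this shows that both the coefficient $1$ of $\log(1/\alpha)$ and the order of $D$ are optimal.

**Corollary 7 (Exact minimax exponents).** Fix $\phi$, $\alpha$ and $p$, and let $N\to\infty$ with $\mathcal S_0$ diffuse and possibly depending on $N$. With the infimum taken over tests of level $\alpha$,
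$$\log\bar\beta(\Phi^*)\sim\log\inf_\Phi\bar\beta(\Phi)\sim\begin{cases}-NE_0(\gamma)&\text{if }\gamma\text{ is fixed and }V=o(N),\\[2pt]-\dfrac{n\gamma^2}{2q\sigma^2}&\text{if }\phi\text{ is bounded, }\gamma\to0\text{ and }V=o(N\gamma^2).\end{cases}$$

**Example 1 (Wilcoxon scores).** Let $\phi(u)=u-1/2$ and $p=1/2$. Write $f=2\xi-1$ and $a=(2u-1)\sinh t$, with $t>0$. Then $M_0(\xi)=\sqrt{1-f^2}\le\sqrt{1+a^2}-af$, with equality at $f=a/\sqrt{1+a^2}$. Integrating gives
$$E_0(\gamma)=\log\frac{\sinh t}t\qquad\text{for}\qquad\gamma=\frac{\sinh t\cosh t-t}{4\sinh^2t}.$$

**Remark 1 (Subgraph dimension).** The class in Theorem 6(ii) consists of the coordinates of a unit cube. Adding $k$ to the $k$-th coordinate orders the class pointwise, so its subgraph dimension becomes $1$. The ranks are unchanged, and so is the lower bound.

### 3.4 The Two-Stage Test - Exact Exponent and Optimal Split

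Let $\widehat W(s)=n^{-1}\sum_i\phi(\mathrm{Rank}(s(\mathbf X_i))/(N+1))$. Let $\widehat W'$ and $\widehat W''$ be its versions on disjoint subsamples of sizes $N'$ and $N''=N-N'$, each with a fraction $p$ of $\mathbf X$'s. The test of CLV picks a maximizer $\hat s$ of $\widehat W'$ over $\mathcal S_0$, and rejects when $\widehat W''(\hat s)$ exceeds its null quantile.

Let $\beta_{\rm split}$ be the supremum of its type-II error over all classes satisfying Assumption 1 and all pairs in $\mathcal H_1(\varepsilon)\cap\mathcal B(\delta)$ for which every $F_s$, $s\in\mathcal S_0$, is continuous. Put
$$\tilde\sigma^2=\int_0^1(\phi(u)-\phi(1-u))^2\,\mathrm du.$$

**Theorem 8 (Exponent of the two-stage test).** Fix a Lipschitz $\phi$, together with $\alpha$, $p$ and $V\ge2$. If $N'/N\to\lambda\in(0,1)$, $\varepsilon\to0$ and $N\gamma^2\to\infty$, then
$$\log\beta_{\rm split}\sim-\frac{n\gamma^2}{2q}\Big(\frac{\tilde\sigma^2}\lambda+\frac{\sigma^2}{1-\lambda}\Big)^{-1}.$$

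The best training fraction is thus $\lambda=\tilde\sigma/(\sigma+\tilde\sigma)$, and it retains the fraction $\sigma^2/(\sigma+\tilde\sigma)^2$ of the minimax exponent. If $\phi(1-u)=-\phi(u)$, these numbers are $2/3$ and $1/9$.

## 4. Conclusion

One ranking-based test attains the minimax error exponent for all score-generating functions. For the two-stage test, the optimal split and the loss of efficiency are explicit when departures are small. The gain has a computational price, since $\Phi^*$ is calibrated by permutations while the two-stage test uses tables. We have not determined whether the cross term $\sqrt{D\log(1/\alpha)}$ in $\log(1/\alpha')$ is optimal. The lower bounds involving $V$ hold for worst-case classes, and particular classes may cost less.

## Appendix A. Properties of Nested Level Sets

Let $\mathcal A$ be a family of subsets of $[M]=\{1,\dots,M\}$, of VC dimension at most $V$, containing $\emptyset$ and $[M]$. Let $\mathcal C$ be the cone of vectors $f\ge0$ whose level sets $\{f>t\}$ all lie in $\mathcal A$. Let $\varsigma_i$ be independent uniform signs.

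We use symmetrization, contraction, Dudley's entropy integral and Sauer's lemma (see Boucheron et al., 2013). We also use Pajor's lemma (1985): a finite family has at most as many members as it has shattered sets. Finally, for all $u_1,\dots,u_t\in[M]$,
$$\mathbb E\sup_{f\in\mathcal C,\,f\le1}\sum_{i\le t}\varsigma_if(u_i)\le C_0\sqrt{Vt}. \tag{A.1}$$
This is classical for indicators, and extends by integrating over level sets.

Describing logarithmically many level sets one at a time would cost $V\log^2M$. The lemmas below use their nesting to save a logarithm. The first bounds the growth of the sums of Shtarkov (1987), through a bounded transform of likelihood ratios like that of Baraud and Birgé (2018).

**Lemma 9.** Let $\mathcal G$ be a compact set of nonnegative vectors with sum at most $1$. For a tuple $u$, let $L(u)=\max_{g\in\mathcal G}\prod_ig(u_i)$, attained at $g_u$. Let $S_t=\sum_{u\in[M]^t}L(u)$. Suppose that $0\le\theta\le1/12$ and that, for all $u\in[M]^t$ with $L(u)>0$,
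$$\mathbb E\sup_{g\in\mathcal G}\sum_{i\le t}\varsigma_i\frac{g(u_i)}{g(u_i)+g_u(u_i)}\le\theta t.$$
Then $S_t\le(1+12\theta)S_{t-1}$.

*Proof.* Assume $S_t>0$. Draw $u$ with law $L/S_t$, independently of the signs. Let $u'$ be a conditionally independent copy of $u$, given the signs and $(u_i)_{\varsigma_i=1}$. Set $r_i=g_{u'}(u_i)/g_u(u_i)$ and $\chi_i=r_i/(1+r_i)$, and condition on the signs.

If $\varsigma_i=1$, exchanging $u$ and $u'$ turns $\chi_i$ into $1-\chi_i$. Hence $\mathbb E\chi_i=1/2$.

If $\varsigma_i=-1$, let $u_{-i}$ be $u$ with its $i$-th entry deleted, and let $Z=\sum_{u_i}L(u)$. Given $(u_{-i},u')$, the law of $u_i$ is $L(u)/Z$. Since $L(u)\le g_u(u_i)L(u_{-i})$ and $g_{u'}$ has sum at most $1$,
$$\mathbb E[r_i\mid u_{-i},u']\le L(u_{-i})/Z.$$
The law of $u_{-i}$ is $Z/S_t$, so $\mathbb Er_i\le S_{t-1}/S_t$. By concavity, $\mathbb E\chi_i\le S_{t-1}/(S_t+S_{t-1})$.

Averaging over the signs gives
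$$\theta t\ge\mathbb E\sum_i\varsigma_i\chi_i\ge\frac t4\cdot\frac{S_t-S_{t-1}}{S_t+S_{t-1}},$$
which implies the claim. ∎

**Lemma 10.** Let $t_0=\lceil36C_0^2V\rceil$, $0<a\le M$ and $a_1,\dots,a_t\ge a$. Call a chain $A_1\supset\dots\supset A_t$ in $\mathcal A$ admissible if $|A_i|\le a_i$ for all $i$. The union of $A_1\times\dots\times A_t$ over admissible chains has at most $(M/a)^{t_0}\prod_i(2a_i)$ elements.

*Proof.* Let $\mathcal A'\subset\mathcal A$ consist of sets of size at most $a'$. Apply Lemma 9 to $\{\mathbb I_A/a':A\in\mathcal A'\}$, using (A.1). This gives
$$\Big|\bigcup_{A\in\mathcal A'}A^{t_0+1}\Big|\le2a'\,\Big|\bigcup_{A\in\mathcal A'}A^{t_0}\Big|. \tag{A.2}$$
The lemma is trivial if $t\le t_0$. Otherwise, for $0\le j\le t-t_0$, let $Q_j$ count the tuples $(u_1,\dots,u_{j+t_0})$ for which some admissible chain has $u_i\in A_{\min(i,j+1)}$ for all $i$.

Fix $u_1,\dots,u_j$, and apply (A.2) to the sets $A_{j+1}$ of the admissible chains compatible with them. Summing over $u_1,\dots,u_j$ gives $Q_{j+1}\le2a_{j+1}Q_j$. Since $Q_0\le M^{t_0}$, the required count is at most $Q_{t-t_0}\le M^{t_0}\prod_{i\le t-t_0}(2a_i)$. ∎

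**Lemma 11.** For $r,b>0$,
$$\mathbb E\sup\Big\{\sum_i\varsigma_if_i:f\in\mathcal C,\ \|f\|_2\le r,\ \|f\|_\infty\le b\Big\}\le Cr\sqrt{V\log(e+Mb^2/r^2)}.$$

*Proof.* Let $\tau=r/\sqrt M$ and $k=\max(1,\lceil\log_2(b/\tau)\rceil)$. By (A.1), the part $f\wedge\tau$ contributes at most $C_0r\sqrt V$. The part $(f-\tau)_+$ is the average over $t\in[\tau,2\tau]$ of $\tau\sum_{j=0}^{k-1}2^j\mathbb I_{A_j}$, where $A_j=\{f>2^jt\}$. These chains satisfy $\sum_j4^j|A_j|\le2M$.

Equip the chains satisfying this constraint with the metric $\Delta(A,A')=\sum_j4^j|A_j\triangle A_j'|$. We have $\|\sum_j2^j(\mathbb I_{A_j}-\mathbb I_{A'_j})\|_2^2\le4\Delta(A,A')$. By Dudley's integral, it suffices to show that a $\theta M$-separated set of chains has size $P\le(C/\theta)^{CVk}$, for $\theta\le4$. We use random sampling as in Dudley (1978).

Give each chain the pattern $d_j=\max(1,\lceil k4^j|A_j|/M\rceil)$. Since $\sum_jd_j\le3k$, there are at most $8^k$ patterns. Moreover $|A_j|\le a_j:=4^{-j}Md_j/k$, and $a_j\ge8^{-k}M$.

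Identify a chain with $\bigcup_jA_j\times\{j\}$. For $\lambda\ge V$, sample each point $(i,j)$ independently with probability $1-e^{-\lambda k4^j/M}$. A set shattered by the chains of a given pattern lies in one of them, and has at most $V$ points at each level. By Pajor's lemma and Lemma 10, the expected number of traces on the sample is at most
$$\sum_{(d_j)}8^{kt_0}\prod_j\sum_{i\le V}\frac{(2\lambda d_j)^i}{i!}\le8^{k+kt_0}e^{6Vk}(\lambda/V)^{Vk}\le(C\lambda/V)^{Vk}.$$
Two separated chains have the same trace with probability at most $e^{-\lambda\theta k}$. By Jensen's inequality, the expected number of traces is at least
$$\frac P{1+Pe^{-\lambda\theta k}}\ge\frac12\min(P,e^{\lambda\theta k}).$$
Take $\lambda=C'V/\theta^2$ with $C'$ a large constant, so that $e^{\lambda\theta k}>2(C\lambda/V)^{Vk}$. Then $P\le2(C\lambda/V)^{Vk}$. ∎

**Lemma 12.** Let $\varrho\ge2$, and let $\mathcal G$ be the set of probability vectors in $\mathcal C$ with entries in $[1/(\varrho M),\varrho/M]$. Then
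$$\log S_t\le C\big(\sqrt{tV\log\varrho}+V\log\varrho\big).$$

*Proof.* Let $k=\lfloor2\log_2\varrho\rfloor+1$. For $0\le j<k$, set $\tau_j=2^j/(\varrho M)$ and $A_j=\{g\ge\tau_j\}$. Then $g\le2\sum_j\tau_j\mathbb I_{A_j}$ and $\sum_j\tau_j|A_j|\le2$.

Put $a_j=\max(1,\lceil k\tau_j|A_j|\rceil)/(k\tau_j)$. There are at most $8^k$ such sequences, and each satisfies $\sum_j\tau_ja_j\le3$ and $a_j\ge M/(k\varrho)$. Expand the bound on $\prod_ig(u_i)$ and apply Lemma 10 to each term. We obtain
$$S_t\le\sum_{(a_j)}(k\varrho)^{t_0}\Big(4\sum_j\tau_ja_j\Big)^t\le8^k(k\varrho)^{t_0}12^t.$$
This proves the claim for $t\le t_1=\lceil576C_0^2Vk\rceil$.

For $t>t_1$, group the indices $i$ by the interval $[\tau_j,2\tau_j)$ containing $g_u(u_i)$. In group $j$, the ratio $g/(g+g_u(u_i))$ is a $2$-Lipschitz function of $g/(g+\tau_j)$. By contraction, (A.1) and Cauchy–Schwarz, Lemma 9 applies with $\theta=2C_0\sqrt{Vk/t}$. It remains to sum the bounds $\log(S_t/S_{t-1})\le24C_0\sqrt{Vk/t}$. ∎

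## Appendix B. Technical Proofs

### B.1 Proof of Proposition 3

**Localization.** Let $\mathrm{kl}$ be the Kullback–Leibler divergence between Bernoulli laws, and let $K(w)=\sum_i\mathrm{kl}(h(w_i),p)$. Let $\mathcal W$ be the set of vectors $w=\psi\circ s$ allowed in $T(b)$ that satisfy $K(w)\le x$. Put $S(y)=\sup_{\mathcal W}\ell\ge0$.

Let $0<t<T(b)\wedge x$. Take an allowed vector with $\ell>t$, and let $w$ be the first point of the segment from $0$ to it at which $\ell=t$. The radial derivative $\langle w,y-h(w)\rangle$ is nonnegative there. Hence $K(w)=\ell(w)-\langle w,y-h(w)\rangle\le t$, so that
$$\ell(w)=t\quad\text{for some }w\in\mathcal W. \tag{B.1}$$
In particular $T(b)\wedge x\le S(y)$.

We have $\Lambda''=h(1-h)$, $|(\log\Lambda'')'|\le1$ and $\mathrm{kl}(h(t),p)=\int_0^tu\Lambda''(u)\,\mathrm du$. Therefore
$$\mathrm{kl}(h(t),p)\ge\begin{cases}pq\,t^2/(2e)\ge e^{-2}\Lambda(t)&\text{if }|t|\le1,\\ h(t)(1-h(t))/(2e)&\text{if }|t|>1.\end{cases}\tag{B.2}$$

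**Independent labels, $b\le1$.** Let $P$ be the law of i.i.d. Bernoulli$(p)$ labels. We claim that
$$\log\mathbb E_Pe^{S}\le C(\sqrt{xD_b}+D_b). \tag{B.3}$$
The reduction to a linear process follows ideas of Cesa-Bianchi and Lugosi (2001) and Augeri (2021).

Let $Q\propto e^SP$ and $\pi_i=Q(y_i=1\mid y_1,\dots,y_{i-1})$. Since $t(\pi_i-p)-\Lambda(t)\le\mathrm{kl}(\pi_i,p)$ for all $t$, the chain rule gives
$$\log\mathbb E_Pe^S=\mathbb E_Q\Big[S-\sum_i\mathrm{kl}(\pi_i,p)\Big]\le\mathbb E_Q\sup_{\mathcal W}\langle w,y-\pi\rangle.$$
Changing one label changes $S$ by at most $1$, so $\pi_i\le ep$ and $1-\pi_i\le eq$. Given $y$, we can thus draw independent Bernoulli variables $y_i'$ with means $p+(y_i-\pi_i)/e$. Successive conditioning shows that $y'\sim P$. By Jensen's inequality, the last expectation is at most $e\,\mathbb E\sup_{\mathcal W}\langle w,y'-p\rangle$.

By symmetry, assume $p\le1/2$. The vectors $w_+$ and $w_-$ lie in cones as in Appendix A, built on the level sets and on their complements. After symmetrization, it suffices to bound
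$$R=\mathbb E\sup_f\sum_i\varsigma_iy_i'f_i,$$
where $f\in\mathcal C$, $f\le b$ and, by (B.2), $p\|f\|_2^2\le4ex$. Let $r^2=x+\sup_f\sum_iy_i'f_i^2$. Symmetrization and contraction give $\mathbb Er^2\le Cx+4R$. Apply Lemma 11 on $\{i:y_i'=1\}$, whose mean size is at most $2\nu$. The inequalities of Cauchy–Schwarz and Jensen then give $R\le C\sqrt{(x+R)D_b}$. This proves (B.3), and the same proof works on any subset of the coordinates.

**Permuted labels, $b\le1$.** Let $y$ be uniform among labelings with $n$ ones. Draw $n_1\sim\mathrm{Bin}(N,p)$, and switch $|n_1-n|$ uniformly chosen zeros or ones to obtain $y'$ with $n_1$ ones. Then $y'\sim P$ and
$$\mathbb E[y'-p\mid y]=(1-\theta)(y-p),\qquad\theta=\frac{\mathbb E|n_1-n|}{2\nu}\le\frac1{2\sqrt\nu}.$$
For $w$ as in (B.1), the quantity $\langle w,y-p\rangle$ is at most $Cx$ by (B.2). It is also at most $\|y-p\|_1=2\nu$, hence at most $C\sqrt{x\nu}$. Thus $T(b)\wedge x\le\mathbb E[S(y')\mid y]+C\sqrt x$. Jensen's inequality and (B.3) conclude this case.

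**The case $b=\infty$.** We may assume $x\ge V$, since the claim is trivial otherwise. As $P(\sum_iy_i=n)\ge1/(N+1)\ge e^{-D}$, it suffices to bound
$$\mathbb E_Pe^S=\sum_y\sup_{\mathcal W}\prod_ih_i^{y_i}(1-h_i)^{1-y_i},\qquad h_i=h(w_i).$$
Each $w$ partitions the indices into
$$I_0=\{|w|\le1\},\quad I_1=\{|w|>1,\ h\le1/2\},\quad I_2=\{|w|>1,\ h>1/2\}.$$
By Sauer's lemma, there are at most $e^{3D}$ partitions. For each of them, the sum is bounded by a product of three sums of the same form. The factor for $I_0$ is handled by (B.3), since $D_1\le CD$.

On $I_1$, let $\mu_i=-\log(1-h_i)\le2h_i\le1$. Then $\mu$ lies in the cone $\mathcal C$ on $I_1$, and $\|\mu\|_1\le8ex$ by (B.2). The set of ones is distributed as the set of values of a Poisson sequence $(u_1,\dots,u_t)$, which has probability $e^{-\|\mu\|_1}\prod_i\mu(u_i)/t!$.

Replace $\mu$ by $\mu+V/N$, at the cost of a factor $e^V$. The new vector has mass at most $23x$, and its normalization satisfies the conditions of Lemma 12 with $\varrho=2N/V$. The factor for $I_1$ is therefore at most
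$$e^V\sum_{t\ge0}e^{C(\sqrt{tD}+D)}\sup_{\lambda\le23x}\frac{e^{-\lambda}\lambda^t}{t!}\le e^{C(\sqrt{xD}+D)}.$$
Here we used that the supremum is always at most $1$, and at most $e^{-t}$ for $t\ge23e^2x$. The factor for $I_2$ is treated in the same way, with $1-h$ and $1-y$. ∎

### B.2 Proof of Theorem 4

The next lemma compares an arbitrary test with the likelihood ratio statistic. Its tilted laws are those of the sphere-packing bound of Shannon, Gallager and Berlekamp (1967).

**Lemma 13.** For any pair $(H,G)$, let $T^\circ=\sup_\psi\ell(\psi\circ\eta)$, with $\psi$ nondecreasing. If $x>0$ and $\Phi$ has level $a=e^{-x}/(96N^3)$, then
$$\mathbb E_{H,G}\Phi\le\mathbb E_{H,G}\min(1,e^{T^\circ-x}).$$

*Proof.* Replacing $\eta$ by $(1-\theta)\eta+\theta p$, with $F$ fixed, leaves the statistic $T^\circ$ unchanged. Letting $\theta\to0$, we may assume that $\omega=\log(\mathrm dG/\mathrm dH)$ is bounded.

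For $\rho>0$ and $t\in\mathbb R$, let $w=\rho\omega+t$ and $\mathrm dF'\propto(pe^w+q)^{1/\rho}\mathrm dH$. The quantity
$$\int h(w)\,\mathrm dF'=\rho\,\partial_t\log\int(pe^w+q)^{1/\rho}\mathrm dH$$
has a positive derivative in $t$, and limits $0$ and $1$. Choose $t=t(\rho)$, continuous in $\rho$, to make it equal to $p$. Then $G'=h(w)F'/p$ and $H'=(1-h(w))F'/q$ are probability measures.

Let $P,P',P_0$ be the laws of the data under $(H,G)$, $(H',G')$ and $(F',F')$. With $\ell=\ell(w)\le T^\circ$ and a constant $Z$,
$$\mathrm dP'/\mathrm dP_0=e^\ell,\qquad\mathrm dP/\mathrm dP_0=Ze^{\ell/\rho}.$$
The sets $\{\rho:P'(\ell\ge x)\ge1/2\}$ and $\{\rho:P'(\ell\le x)\ge1/2\}$ are closed in $(0,x+2]$ and cover it. The second is nonempty, because $w\to0$ uniformly as $\rho\to0$. By connectedness, either they intersect or the first is empty.

Suppose that $\rho$ lies in both. Under $P'$, $\ell$ is a sum of $N$ independent terms $\ell_i\le\log N$ with $\mathbb E'e^{-\ell_i}=1$. Take two independent copies of these terms. With probability at least $1/4-1/8$, the first copy has sum at most $x$ and no term below $-\log(8N)$, while the second has sum at least $x$. Replace the terms of the first by those of the second, one at a time. On that event, one of the $N+1$ successive sums lies in $[x,x+\log(8N^2)]$. Each of these sums has the law of $\ell$, so
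$$P_0(\ell\ge x)\ge\frac{e^{-x}}{8N^2}\cdot\frac1{8(N+1)}\ge a.$$
The Neyman–Pearson lemma gives $\mathbb E_P\Phi\le P(\ell\ge x)$, as required.

Otherwise take $\rho=x+2$, so that $P'(-2\le\ell<x)\ge1/2-e^{-2}$. Then
$$\begin{aligned}\mathbb E_P[\Phi-\min(1,e^{\ell-x})]&\le\mathbb E_P[(\Phi-e^{\ell-x})\mathbb I\{\ell<x\}]\\&\le Ze^{x/\rho}\Big(a-e^{-x}\,\mathbb E'\big[e^{(\ell-x)/\rho}\mathbb I\{\ell<x\}\big]\Big).\end{aligned}$$
The last expectation is at least $e^{-1}(1/2-e^{-2})$, so the bound is negative. ∎

Since $\min(1,e^{T-x})=e^{-x}e^{T\wedge x}$, Proposition 3 shows that, for every pooled sample,
$$c_k\le x\quad\text{whenever}\quad x\ge\log(2^{k+1}/\alpha)+C\big(\sqrt{xD_{b_k}}+D_{b_k}\big). \tag{B.4}$$
Thus $\Phi^*\ge\min(1,e^{T(\infty)-x})$ for $x=(\sqrt{\log(1/\alpha)}+C\sqrt D)^2$.

For $s\in\mathcal S_0$, we have $T(\infty)\ge\sup_\psi\ell(\psi\circ\eta_s)$. By Section 2.2, the right side has the law of $T^\circ$ for the pair $(H_{\xi_s},G_{\xi_s})$. Apply Lemma 13 to that pair, and absorb $\log(96N^3)\le CD$ in the constant. For the last assertion, apply Lemma 13 to $(H,G)$ itself. ∎

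### B.3 Proof of Theorem 5

Fix a pair in $\mathcal H_1(\varepsilon)\cap\mathcal B(\delta)$, so that $\sup_{\mathcal S_0}W_\phi\ge\gamma$.

**(i)** By (2.1) and Helly's theorem, some sequence of profiles $\xi_s$, $s\in\mathcal S_0$, converges in $L^1$ to an element of $\mathcal P(\gamma)$. Theorem 4 gives the first inequality.

Given a profile $\xi$, consider the statistic $\ell$ with $h(w)$ replaced by $\tilde h=p^{1-\rho}\xi^\rho/M_\rho(\xi)^\rho$. Under any null law $F'$, the arithmetic-geometric mean inequality gives
$$\mathbb Ee^\ell=\Big(\int\frac{\tilde h}p\,\mathrm dF'\Big)^n\Big(\int\frac{1-\tilde h}q\,\mathrm dF'\Big)^m\le1.$$
So rejecting when $\ell\ge\log(1/\alpha')$ has level $\alpha'$. Under $(H_\xi,G_\xi)$ we have $\mathbb Ee^{-\ell/\rho}\le(\int M_\rho(\xi))^N$. Markov's inequality gives the second inequality.

**(ii)** By continuity of the bound in $\gamma$, we may assume $W_\phi(s)\ge\gamma$ for some $s\in\mathcal S_0$. Put
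$$J=\frac{n\gamma^2}{2v},\quad D'=V\log\Big(e+\frac{qB^2}v\Big),\quad x=\Big(\sqrt{\log(1/\alpha)}+C\sqrt{D'}\Big)^2\ge1.$$
Assume $x<J$, since there is nothing to prove otherwise. Let $\tau=\sqrt{J/x}-1$ and $\kappa=\gamma/v$, so that $\kappa B\le1/C_1$. Define
$$e_1(t)=e^{-\tau(qt-\Lambda(t))},\qquad e_0(t)=e^{\tau(pt+\Lambda(t))}.$$
For $\theta=(1+\tau)|t|\le1$, Taylor's formula gives, with universal constants,
$$e_0-e_1=\tau t\,(1+O(\theta)),\qquad pe_1+qe_0=e^{\tau\Lambda(t)+\Lambda(-\tau t)}=1+\frac{pq}2\tau(1+\tau)t^2(1+O(\theta)).$$
The map $e_0-e_1$ is an increasing bijection of $\mathbb R$. Define $w$ by
$$(e_0-e_1)(w)=\frac\tau{1+\tau}\kappa\,\phi_s.$$
It is a nondecreasing function of $s$, and $(1+\tau)w=\kappa\phi_s(1+O(\kappa B))$ if $C_1$ is large. By the arithmetic-geometric mean inequality and $\int\phi_s^2\,\mathrm dF\le\sigma^2$,
$$\begin{aligned}\mathbb Ee^{-\tau\ell(w)}&\le\Big(\int\big[(pe_1+qe_0)(w)-(\eta-p)(e_0-e_1)(w)\big]\mathrm dF\Big)^N\\&\le\exp\Big\{\frac{n\tau}{1+\tau}\Big(\frac{\kappa^2q\sigma^2(1+C\kappa B)}2-\kappa\gamma\Big)\Big\}\le e^{-\tau J/(1+\tau)}.\end{aligned}$$
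The last step uses $q\sigma^2\kappa\le\gamma$ and $C_1\ge C$. By Markov's inequality,
$$\mathbb P(\ell(w)<x)\le e^{-(\sqrt J-\sqrt x)^2}.$$

Finally $|w|\le b:=2\kappa B/(1+\tau)\le1$, and $\nu b^2=8qB^2x/v$. The least $k\ge1$ with $b_k\ge b$ satisfies $\nu b_k^2\le4^k\le4+32qB^2x/v$. Hence $D_{b_k}\le CD'$ and $k\le C(\sqrt x+D')$. By (B.4), $c_k\le x$ if the constant in $x$ is large enough. Thus $\Phi^*=1$ on $\{\ell(w)\ge x\}$. ∎

### B.4 Proof of Theorem 6

**(i)** Choose $F$ and $s_0\in\mathcal S_0$ such that $U=F_{s_0}\circ s_0$ is uniform under $F$. Let $\Gamma(\zeta)=p^{-1}\int\zeta\phi$. Any $\zeta:(0,1)\to[0,1]$ with integral $p$ defines a pair with mixture $F$ and $\eta=\zeta(U)$. This pair has $W_\phi(s_0)=\Gamma(\zeta)$ and $W_\phi^*=\Gamma(\zeta^\uparrow)$, where $\zeta^\uparrow$ is the increasing rearrangement.

Fix $\xi\in\mathcal P(\gamma)$. Drawing each observation from $F$ given $U$ turns $\Phi$ into a test of level $\alpha$ on $(0,1)$. So the type-II error of $\Phi$ at $\zeta=\xi$ is at least $\beta^*(\xi,\alpha)$. If $\Gamma(\xi)\ge\varepsilon$, this pair is an alternative and we are done. Otherwise, by continuity, we may assume $\gamma<\Gamma(\xi)<\varepsilon$. We then add a perturbation too fine to be detected.

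Cut $(0,1)$ into $K$ equal cells, and let $\xi_K,\phi_K$ be the cell averages of $\xi,\phi$. View each cell as a circle and place on it, uniformly and independently, an arc of relative length $\xi_K$. Let $\chi$ be the indicator of these arcs, and let $\zeta=(1-t)\xi_K+t\chi$.

The number $\Gamma(\zeta^\uparrow)$ is nonrandom, and moves continuously from $\Gamma(\xi_K)$ to $\varepsilon_{\max}$ as $t$ runs over $[0,1]$. For large $K$, choose $t$ to make it equal to $\varepsilon$. Since $|\Gamma(\zeta)-\Gamma(\xi)|\le p^{-1}\int|\phi-\phi_K|\to0$, every resulting pair lies in $\mathcal H_1(\varepsilon)\cap\mathcal B(\delta)$ for large $K$.

Averaged over the arcs, the law of the data agrees with that for $\xi_K$ on the event that no two observations share a cell. It therefore converges in total variation to the law for $\xi$ as $K\to\infty$.

**(ii)** Let $\mathcal S_0$ be the coordinates of $[0,1]^K$, with $K=\lfloor2^{V/2}\rfloor$. Their level sets have at most $K(V+2)<2^{V+1}$ traces on $V+1$ points, so Assumption 1 holds. Let $F$ be uniform, and consider the $K$ alternatives $\eta=p(1+\varepsilon\phi(z_k)/\sigma^2)$.

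Under the null $(F,F)$, their likelihood ratios are independent, with second moments at most $e^{n\varepsilon^2/(q\sigma^2)}$. Their mixture thus has chi-square divergence at most $e^{V/4}/K\le1/16$ from the null. The total variation distance is at most $1/8$.

**(iii)** Let $K$ be the least prime with $(K-1)\log K\ge4N/V$. By Bertrand's postulate, $N/K$ is of order $D$. If $N/V$ is large, then $K\ge256$ and $N/K\ge32$.

Let $\mathcal Z=\mathbb F_K^V$, and let $\mathcal S_0$ be the indicators of its linear hyperplanes. A shattered set of two or more points is linearly independent, so Assumption 1 holds. Let $F$ be uniform. To each hyperplane $A$, associate the pair with $\eta=1$ on $A$ and $\eta=\frac12-\frac1{2(K-1)}$ elsewhere.

There are at least $K^{V-1}$ hyperplanes, and they are pairwise independent events. The mixture of these alternatives therefore has chi-square divergence at most
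$$K^{1-V}e^{N/(K-1)}\le K^{-1/2}\le1/16$$
from the null. So every test of level $\alpha$ has power at most $5/8$ for some $A$.

Now consider the test that rejects when $A$ contains no $\mathbf Y_j$ and at least $N/(2K)$ of the $\mathbf X_i$. Conditioning on the pooled sample shows that its level is at most $2^{-N/(2K)}\le e^{-cD}$. By Chebyshev's inequality, its power is at least $1-4K/N\ge7/8$. ∎

### B.5 Proof of Corollary 7

The upper bounds follow from Theorem 5. In the first regime, $\log(1/\alpha')=o(N)$, and $M_\rho\to M_0$ uniformly as $\rho\to0$ by Dini's theorem. Also $0<E_0(\gamma)<\infty$, by Helly's theorem and $0<\gamma<\varepsilon_{\max}$.

For the lower bounds we use Theorem 6(i). Let $P$ be the law of the data under $(H_\xi,G_\xi)$, and let $P_0$ be a null law. If $P_0(\log\mathrm dP/\mathrm dP_0\ge-t)\to1$, then $\beta^*(\xi,\alpha)\ge(1-\alpha-o(1))e^{-t}$.

For a fixed $\xi$ with $\int M_0(\xi)>0$, take the null density proportional to $M_0(\xi)$. The law of large numbers allows $t=-N\log\int M_0(\xi)+o(N)$.

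When $\gamma\to0$, take $\xi=p(1+\gamma\phi/\sigma^2)$ and the uniform null. The log-likelihood ratio has mean $-(1+o(1))n\gamma^2/(2q\sigma^2)$ and variance $O(N\gamma^2)$. Chebyshev's inequality concludes. ∎

### B.6 Proof of Theorem 8

Here constants may depend on the fixed parameters. We argue along an arbitrary sequence of classes and pairs. Call a random quantity $R$ *negligible* if $(N\gamma^2)^{-1}\log\mathbb P(|R|>\theta\gamma)\to-\infty$ for every $\theta>0$.

For either subsample, let $\mathbb Z=q(\widehat G-G)-q(\widehat H-H)$. Let $S$ be the supremum of $\mathbb Z$ over a uniformly bounded class, on which its variance is at most $v$. The inequality of Klein and Rio (2005) gives
$$\mathbb P(S\ge\mathbb ES+t)\le\exp\Big\{-\frac{t^2}{2v+C(\mathbb ES+t)/N}\Big\}. \tag{B.5}$$
The same holds for $\widehat F-F$. For all the classes below, $\mathbb ES=O(N^{-1/2})=o(\gamma)$ by symmetrization and (A.1). The critical value of the rank test is also $O(N^{-1/2})$, by Chebyshev's inequality.

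**Linearization.** Let $U_s=F_s\circ s$, let $\widehat U_s$ be the normalized rank function of the subsample, and let $r=\sup_s\|\widehat U_s-U_s\|_\infty$. By (B.5), $\mathbb P(r>K\gamma)\le e^{-cK^2N\gamma^2}$ for each fixed $K$ and large $N$. With $g_s=\phi(\widehat U_s)-\phi(U_s)$,
$$\widehat W(s)-W_\phi(s)-\mathbb Z(\phi_s)=O(1/N)+q\int g_s\,\mathrm d(G-H)+\mathbb Z(g_s). \tag{B.6}$$
The integral is $O(r\|G-H\|_{\rm TV})$. On $\{r\le K\gamma\}$, integrating over level sets bounds $|\mathbb Z(g_s)|$ by $C\sup_A|\mathbb Z(A)|$. Here $A$ ranges over the sets $\{s\in I\}$, with $I$ an interval and $F(A)\le2K\gamma$. This supremum is negligible by (B.5), since $v=O(\gamma/N)$. Letting $K\to\infty$, we see that the supremum of (B.6) in absolute value is negligible if $\|G-H\|_{\rm TV}\to0$.

**Upper bound.** Let $\eta^\uparrow$ be the quantile function of $\eta$ under $F$. The function $u\mapsto\int_u^1(\eta^\uparrow-p)$ is concave, vanishes at $0$ and $1$, and has maximum $pq\|G-H\|_{\rm TV}$. Integrating it against $\mathrm d\phi$ gives $W_\phi^*\ge c\|G-H\|_{\rm TV}$.

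If this distance stays away from $0$, so does $\sup_{\mathcal S_0}W_\phi\ge W_\phi^*-\delta$. The error is then at most $e^{-cN}$, by (B.5) and (B.6). Passing to subsequences, we may thus assume $\|G-H\|_{\rm TV}\to0$.

Pick $s_0\in\mathcal S_0$ with $W_\phi(s_0)\ge\gamma-o(\gamma)$. Acceptance implies that, up to a negligible term,
$$S'+S''\ge\gamma,\qquad\text{where }S'=\sup_s\mathbb Z'(\phi_s-\phi_{s_0}),\quad S''=-\mathbb Z''(\phi_{\hat s}).$$
Uniformly over bounded $f$,
$$\mathrm{Var}\,\mathbb Z'(f)=\frac q{\lambda n}\big(\mathrm{Var}_F(f)+o(1)\big),$$
and likewise for $\mathbb Z''$ with $1-\lambda$. We have $\mathrm{Var}_F(\phi_s)=\sigma^2$, and the rearrangement inequality gives $\mathrm{Var}_F(\phi_s-\phi_{s_0})\le\tilde\sigma^2$.

Apply (B.5) to $S'$, and to $S''$ given the first subsample. A union bound over an arbitrarily fine finite grid of values of $S'/\gamma$ shows that the exponent is at least
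$$(1-o(1))\frac{n\gamma^2}{2q}\min_{0\le t\le1}\Big\{\frac{\lambda t^2}{\tilde\sigma^2}+\frac{(1-\lambda)(1-t)^2}{\sigma^2}\Big\}. \tag{B.7}$$
The minimum equals $(\tilde\sigma^2/\lambda+\sigma^2/(1-\lambda))^{-1}$.

**Lower bound.** Let $t$ attain this minimum. Take $F$ uniform on $(0,1)$, $l=\sqrt\varepsilon$ and
$$\eta=p+a\big(\mathbb I_{(1-l,1)}-\mathbb I_{(0,l)}\big),$$
with $a=O(\sqrt\varepsilon)$ chosen so that $W_\phi^*=\varepsilon$. Consider the scoring function equal to $1-z$ on $(0,j)\cup(1-j,1)$ and to $z$ elsewhere. Its performance moves continuously from $\varepsilon$ to $-\varepsilon$ as $j$ runs over $[0,l]$.

Choose $s_1$ and $s_2$ of this form, with performances $\gamma$ and $(1-t)\gamma$. Then redefine $s_2(z)=1-z$ on $(l,1-l)$, which does not change its performance. The class $\{s_1,s_2\}$ has dimension at most $2$ and bias $\delta$. Moreover $\mathrm{Var}_F(\phi_{s_2}-\phi_{s_1})\to\tilde\sigma^2$.

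Fix $\theta>0$. Unless a negligible term exceeds $\theta\gamma/4$, the test selects $s_2$ and accepts whenever
$$\mathbb Z'(\phi_{s_2}-\phi_{s_1})\ge(t+\theta)\gamma\quad\text{and}\quad-\mathbb Z''(\phi_{s_2})\ge(1-t+\theta)\gamma.$$
These events are independent, and each is a moderate deviation of a sum of independent bounded variables. By the Gärtner–Ellis theorem, their log-probabilities are asymptotic to the Gaussian ones. Letting $\theta\to0$ matches (B.7). ∎
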